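\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathit{St}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}

\title{Strong $F$-regularity of the ring of $(U\cap wUw^{-1})$-invariants}
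\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a reductive group $G$ act on a finitely generated algebra $A$ over an
algebraically closed field of positive characteristic, and let $H$ be the
intersection of any two maximal unipotent subgroups of $G$.
We prove that $A^H$ is finitely generated, and that it is strongly
$F$-regular if $A$ is strongly $F$-regular and $G$-$F$-pure.
This applies to every symmetric algebra with a good filtration.
We also show that for hypersurfaces a good filtration cannot take the place of
$G$-$F$-purity.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$.
Choose a maximal torus $T$ and opposite Borel subgroups $B$ and $B^-$
containing it, with unipotent radicals $U$ and $U^-$.
The roots of $B$ form the set $\Sigma^+$ of positive roots.
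For a dominant weight $\lambda$ we put $\nabla(\lambda)=\ind_{B^-}^G\lambda$.
A $G$-module is called \emph{good} if it has a good filtration, that is, an
exhaustive ascending filtration with factors of the form $\nabla(\lambda)$.
Algebras are commutative and actions are rational.
Apart from Frobenius kernels, subgroups are closed and reduced.

We consider two kinds of connected subgroups $H\subset U$ normalized by $T$.
\begin{description}
\item[Type I] $H=U\cap wUw^{-1}$ for an element $w$ of the Weyl group.
\item[Type II] The positive roots which are not roots of $H$ form part of a
basis of the root lattice.
\end{description}
Type~I is our main concern.
By the Bruhat decomposition, these subgroups are, up to conjugacy, the
intersections of two maximal unipotent subgroups of $G$.
The unipotent radical $U_P$ of a parabolic subgroup $P\supset B$ is the
special case in which $w$ is the longest element for the Levi factor.
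Thus $\GL_n$ has $n!$ subgroups of type~I, and $2^{n-1}$ of them are of the
form $U_P$.
The basic example of type~II is the product of the root subgroups for the
non-simple positive roots.

We shall prove the following.

\begin{trivlist}\item[\hskip\labelsep\bf Theorem~\ref{main.thm}]\it
Suppose that $\operatorname{char}k>0$, and that the finitely generated
$G$-algebra $A$ is strongly $F$-regular and $G$-$F$-pure.
If $H$ is of type {\rm I} or {\rm II}, then $A^H$ is finitely generated and
strongly $F$-regular.
\end{trivlist}

\begin{trivlist}\item[\hskip\labelsep\bf Corollary~\ref{sym.cor}]\it
Suppose that $\operatorname{char}k>0$, and that the symmetric algebra $S$ of a
finite dimensional $G$-module is good.
If $H$ is of type {\rm I} or {\rm II}, then $S^H$ is finitely generated,
strongly $F$-regular, Gorenstein and factorial.
\end{trivlist}

The definitions are recalled in Section~2.
The condition of $G$-$F$-purity is due to Hashimoto \cite{Has12}.
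It asks that a Frobenius map of $A$ split equivariantly after tensoring with a
Steinberg module.
It is closely related to Mathieu's canonical splittings \cite{Mathieu},
\cite{vdK}.

The closest earlier work is Hashimoto's.
For $S$ as in Corollary~\ref{sym.cor}, he showed that $S^G$ is strongly
$F$-regular \cite{Has01}, that $S^U$ is $F$-pure \cite{Has11}, and that
$S^{U_P}$ is strongly $F$-regular \cite[Corollary~5.5]{Has12}.
His most general statements concern an algebra $A$ as in Theorem~\ref{main.thm}
which is moreover \emph{positively graded and Gorenstein}.
They say that $A$ is $G$-strongly $F$-regular, that $A^U$ is strongly
$F$-regular, and that $A^{U_P}$ is $F$-rational
\cite[(4.12), (4.13), (5.4)]{Has12}.
L\H orincz \cite{Lorincz} applied this theory to collapsings of homogeneous
bundles, again by way of graded Gorenstein algebras.
We remove the grading and the Gorenstein hypothesis, strengthen
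$F$-rationality to strong $F$-regularity, and enlarge the class of subgroups.
In characteristic zero, Popov \cite{Popov} proved that rational singularities
pass from $A$ to $A^U$ with no further hypothesis on $A$.
Remark~\ref{zero.rem} extends this to our subgroups.

For type~I, even the finite generation of $A^H$ requires an argument.
It is a case of the Popov--Pommerening conjecture, which predicts finite
generation for all unipotent subgroups normalized by $T$.
Grosshans proved the conjecture for $U_P$ \cite{Gr83} and for a class which
contains type~II \cite{Gr86}; see also Panyushev \cite{Pan} on $[U,U]$.
Further cases, for classical groups or in small rank, are due to Pommerening,
Tan, A'Campo-Neuen and B\'erczi; see \cite{Berczi} and its references.
We have not found type~I for general $G$ and $w$ in the literature, and we
prove it in all characteristics.

In Section~2 we fix terminology and single out the property of the roots of
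$H$ on which the proof depends.

In Section~3 we prove finite generation.
The method is that of Caldero's toric degenerations \cite{Caldero}.
It rests on the compatibility of the dual canonical basis with the subgroups
attached to Weyl group elements, which was studied by Kimura \cite{Kim12},
\cite{Kim17}.

In Section~4 we prove Theorem~\ref{main.thm}.
The use of large Steinberg modules comes from \cite{Has01} and \cite{Has12}.
Our new steps are to work with the span of the orbit of an arbitrary splitting,
which makes the canonical module unnecessary, and to find a trivial direct
summand in the invariants of the Steinberg module under a Frobenius kernel
of $H$.

Section~5 contains applications, among them one to quotients of globally
$F$-regular varieties.

In view of Corollary~\ref{sym.cor}, one might expect Theorem~\ref{main.thm} to
hold for every good strongly $F$-regular algebra.
In Section~6 we show that it does not.

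\begin{trivlist}\item[\hskip\labelsep\bf Theorem~\ref{counter.thm}]\it
Let $G=\SL_2$, in any positive characteristic.
There is a standard graded hypersurface ring $A$, with a degree preserving
action of $G$, such that $A$ is good and strongly $F$-regular while neither
$A^G$ nor $A^U$ is $F$-pure.
\end{trivlist}

\section{Preliminaries}

\para\label{twist.par}
In (\ref{twist.par})--(\ref{St.par}), $k$ has characteristic $p>0$.
The twist $M^{(r)}$ of a vector space $M$ is the additive group $M$ with
$c\in k$ acting as $c^{1/p^r}$.
For a $k$-algebra $A$, the map $F^r:A^{(r)}\to A$, $a\mapsto a^{p^r}$, is a
homomorphism of $k$-algebras, and we use it to regard $A$ as an
$A^{(r)}$-module.
If $M$ is a module for a subgroup $H\subset G$, then so is $M^{(r)}$, and $H(k)$
acts on both by the same additive maps.
Hence $(M^{(r)})^H=(M^H)^{(r)}$.
The $r$th Frobenius kernel $H_r$ acts trivially on $M^{(r)}$.
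See \cite[Section~2]{Has12} and \cite[I.9]{Jantzen}.

For a finitely generated $k$-algebra $A$, put
\[
\mathcal C_r(A)=\Hom_{A^{(r)}}(A,A^{(r)}).
\]
If $A$ is a $G$-algebra, then $\mathcal C_r(A)$ is a rational $G$-module.
Indeed, some finite dimensional $G$-submodule $M$ generates $A$ over $A^{(r)}$,
and restriction embeds $\mathcal C_r(A)$ equivariantly in $M^*\otimes A^{(r)}$.

\para\label{F.par}
Let $A$ be a $k$-algebra and $c\in A$.
We say that $cF^r$ \emph{splits on} $A$ if some $A^{(r)}$-linear map
$A\to A^{(r)}$ sends $c$ to $1$.
A finitely generated algebra $A$ is \emph{$F$-pure} if $F^r$ splits on $A$ for
some, or equivalently every, $r\geq1$.
It is \emph{strongly $F$-regular} if each nonzerodivisor $c$ admits an
$r\geq 1$ such that $cF^r$ splits on $A$.

Strongly $F$-regular algebras are normal and Cohen--Macaulay.
Both properties just defined pass to direct summand subrings.
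If $A$ is a domain, $A[1/c]$ is regular, and $cF^r$ splits on $A$ for some
$r\geq1$, then $A$ is strongly $F$-regular.
See \cite[(3.1), (3.3)]{HH}.

\para\label{St.par}
The group $G$ has a central cover which is the product of a torus and a simply
connected semisimple group.
Passing to it changes neither $U$ nor the rings of invariants considered here,
and we assume from now on that $G$ is such a product.
Then the half sum $\rho$ of the positive roots is a weight, and the $r$th
Steinberg module is $\St_r=\nabla((p^r-1)\rho)$.
It is self-dual, it is simple and projective over $G_r$, and
$\St_{r+s}\cong\St_r\otimes\St_s^{(r)}$
\cite[II.3.17, II.3.18, II.10.2]{Jantzen}.

Following \cite{Has12}, a finitely generated $G$-algebra $A$ is called
\emph{$G$-$F$-pure} if, for some $l\geq1$, the map
\begin{equation}\label{GF.eq}
\id\otimes F^l:\St_l\otimes A^{(l)}\longrightarrow\St_l\otimes A
\end{equation}
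has a $(G,A^{(l)})$-linear retraction.
If the symmetric algebra of a finite dimensional $G$-module is good, then it is
$G$-$F$-pure \cite[Theorem~4.4]{Has12}.

\para\label{coord.par}
In the rest of this section the characteristic is arbitrary.
Let $u_\beta:\mathbb G_a\to G$ be the root homomorphism for a root $\beta$.
Let $H\subset U$ be a connected subgroup normalized by $T$, with set of roots
$\Psi$.
Number the positive roots $\beta_1,\ldots,\beta_N$ so that
$\Psi=\{\beta_1,\ldots,\beta_m\}$.
The factorization
\[
u=u_{\beta_1}(x_1)\cdots u_{\beta_N}(x_N)
\]
identifies $k[U]$ with $k[x_1,\ldots,x_N]$, and identifies $U$ with
$H\times\mathbb A^{N-m}$ compatibly with left multiplication by $H$
\cite[14.4]{Borel}.
We let $U$ act on $k[U]$ by left translation, so that
\[
k[U]^H=k[x_{m+1},\ldots,x_N].
\]
Under conjugation by $T$, the function $x_j$ has weight $-\beta_j$.

We call $H$ \emph{admissible} if no $\gamma\in\Psi$ can be written as
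\begin{equation}\label{adm.eq}
\gamma=\sum_{j>m}c_j\beta_j\qquad(c_j\in\mathbb Q,\ 0\leq c_j<1).
\end{equation}

\begin{lemma}\label{adm.lem}
Subgroups of type {\rm I} or {\rm II} are admissible.
\end{lemma}

\begin{proof}
For type~I we have $\Psi=\Sigma^+\cap w\Sigma^+$.
Applying $w^{-1}$ to (\ref{adm.eq}) would express a positive root as a
nonnegative combination of negative roots.
For type~II, the coefficients in (\ref{adm.eq}) would be integers, and hence
zero.
\end{proof}

\para
Let $\alpha_i$ run through the simple roots, and write
$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$.
For $f\in k[U]$, let $\varepsilon_i(f)$ be the degree in $s$ of
$f(u\,u_{\alpha_i}(s))\in k[U][s]$.
Then $\varepsilon_i(fg)=\varepsilon_i(f)+\varepsilon_i(g)$.
For dominant $\lambda$, put
\[
k[U]_{\leq\lambda}=\{f\in k[U]\mid \varepsilon_i(f)\leq\lambda_i
\text{ for all }i\}.
\]
We view $\nabla(\lambda)$ as the space of $f\in k[G]$ such that
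$f(gb)=\lambda(b)^{-1}f(g)$ for $b\in B^-$.
The next lemma is well known.

\begin{lemma}\label{res.lem}
Restriction to $U$ is an isomorphism of $U$-modules
$\nabla(\lambda)\to k[U]_{\leq\lambda}$.
It sends vectors of weight $\mu$ to functions of weight $\mu-\lambda$, and it
sends a highest weight vector to $1$.
\end{lemma}

\begin{proof}
The space $\nabla(\lambda)$ consists of the sections of a line bundle on
$G/B^-$, and $k[U]$ consists of its sections over the big cell.
Let $P_i^-\supset B^-$ be the minimal parabolic subgroup for $\alpha_i$, and
let $U^i\subset U$ be the unipotent radical of its opposite.
The open set $U^iP_i^-/B^-\cong U^i\times\mathbb P^1$ contains the big cell as
$U^i\times u_{\alpha_i}(\mathbb G_a)$.
On this open set the line bundle is the pullback of
$\mathcal O_{\mathbb P^1}(\lambda_i)$.
So $f\in k[U]$ extends over it exactly when $\varepsilon_i(f)\leq\lambda_i$.
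These open sets cover $G/B^-$ outside a subset of codimension at least two,
and the first assertion follows.
The others follow from $f(t^{-1}u)=\lambda(t)f(t^{-1}ut)$ for $t\in T$.
\end{proof}

\section{The invariant subring $k[G]^H$}

In this section $k$ has any characteristic.
Since only the action of $U$ matters for Theorem~\ref{fg.thm}, we may and do
take $G$ to be semisimple and simply connected.

\para\label{PBW.par}
Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element of
the Weyl group, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.
Let $\mathcal U$ be the Kostant $\Z$-form of the positive part of the
enveloping algebra, so that $k\otimes\mathcal U=\Dist(U)$
\cite[II.1.12]{Jantzen}.
It has the basis
\[
e^{(t)}=e_{\beta_1}^{(t_1)}\cdots e_{\beta_N}^{(t_N)}\qquad(t\in\N^N),
\]
where the $e_\beta^{(n)}$ are the divided powers of the Chevalley root vectors.
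We normalize $u_\beta$ by means of $e_\beta$.
We order $\N^N$ lexicographically: $t'>t$ if the first nonzero entry of $t'-t$
is positive.
We need the following properties of the canonical basis, specialized at $q=1$.

\begin{theorem}[Lusztig, Kashiwara, Berenstein--Zelevinsky]\label{can.thm}
There are a basis $\{b(t)\mid t\in\N^N\}$ of $\mathcal U$ consisting of weight
vectors, and functions $\ell_i:\N^N\to\N$, with these properties.
\begin{description}
\item[(1)] $b(t)\in\pm e^{(t)}+\sum_{t'>t}\Z\,e^{(t')}$.
\item[(2)] For $d\geq0$, the left ideal
$\sum_{n\geq d}\mathcal U e_{\alpha_i}^{(n)}$ is the $\Z$-span of the $b(t)$
with $\ell_i(t)\geq d$.
\item[(3)] Each $\ell_i$ is the maximum of finitely many linear forms with
integer coefficients.
\end{description}
\end{theorem}

Here {\bf(1)} is the dual form of \cite[Theorem~4.29]{Kim12}; see also
\cite[Section~2.5]{KO}.
Part {\bf(2)} is \cite[Theorem~14.3.2]{Lusztig}.
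Part {\bf(3)} is \cite[Theorem~3.8]{BZ}, transferred from right ideals to left
ideals by \cite[Proposition~3.3~(iii)]{BZ}.
The parametrizations in \cite{KO} and \cite{BZ} correspond under
$f_i\mapsto E_i$, $q\mapsto q^{-1}$.

For a nonzero polynomial in $x_1,\ldots,x_N$, we call the largest $t$ such that
$x^t$ occurs in it the \emph{leading exponent}.

\begin{lemma}\label{cone.lem}
Let $H$ be of type {\rm I} or {\rm II}.
The roots can be numbered as in {\rm(\ref{coord.par})} in such a way that
\[
\Lambda=\{(t,\lambda)\mid t\text{ is the leading exponent of a nonzero element
of }k[U]^H\cap k[U]_{\leq\lambda}\}
\]
is the set of all lattice points of a rational polyhedral cone.
\end{lemma}

\begin{proof}
Let $H=U\cap wUw^{-1}$.
Its roots are the positive roots which $(ww_0)^{-1}$ makes negative.
Extend a reduced expression $ww_0=s_{i_1}\cdots s_{i_m}$ to one of $w_0$.
With the numbering of (\ref{PBW.par}), we then have
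$\Psi=\{\beta_1,\ldots,\beta_m\}$.

The algebra $k[U]$ is the graded dual of $\Dist(U)$, and for $f\in k[U]$,
\begin{equation}\label{taylor.eq}
f\bigl(u_{\beta_1}(x_1)\cdots u_{\beta_N}(x_N)\,u_{\alpha_i}(s)\bigr)
=\sum_{t,n}\langle e^{(t)}e_{\alpha_i}^{(n)},f\rangle\,x^ts^n.
\end{equation}
Setting $s=0$ shows that $\{x^t\}$ is the basis dual to $\{e^{(t)}\}$.
Let $\{f_t\}$ be the basis dual to $\{b(t)\}$.
By Theorem~\ref{can.thm}~{\bf(1)}, the leading exponent of $f_t$ is $t$.
By (\ref{taylor.eq}), the inequality $\varepsilon_i(f)\leq\lambda_i$ means that
$f$ annihilates $\sum_{n>\lambda_i}\mathcal Ue_{\alpha_i}^{(n)}$.
So by Theorem~\ref{can.thm}~{\bf(2)}, the $f_t$ with $\ell_i(t)\leq\lambda_i$
for all $i$ form a basis of $k[U]_{\leq\lambda}$.

As the order is lexicographic, a nonzero polynomial lies in
$k[x_{m+1},\ldots,x_N]$ if and only if its leading exponent $t$ satisfies
$t_1=\cdots=t_m=0$.
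Therefore
\begin{equation}\label{Lambda.eq}
\Lambda=\{(t,\lambda)\mid t\in\N^N,\ t_1=\cdots=t_m=0,\
\ell_i(t)\leq\lambda_i\text{ for all }i\}.
\end{equation}
By Theorem~\ref{can.thm}~{\bf(3)}, this is a finite system of homogeneous
linear conditions with integer coefficients.

Now let $H$ be of type~II.
The monomials in $x_{m+1},\ldots,x_N$ have distinct weights, so the $T$-stable
space $k[U]^H\cap k[U]_{\leq\lambda}$ is spanned by monomials.
Thus (\ref{Lambda.eq}) holds with $\ell_i(t)$ replaced by the linear form
$\varepsilon_i(x^t)=\sum_jt_j\varepsilon_i(x_j)$.
\end{proof}

\begin{theorem}\label{fg.thm}
If $H$ is of type {\rm I} or {\rm II}, then $A^H$ is finitely generated for
every finitely generated $G$-algebra $A$.
\end{theorem}

\begin{proof}
Let $D=k[G]^H$, where $H$ acts by left translation.
Right translation makes $D$ a $G$-algebra.
By Lemma~\ref{res.lem},
\[
R:=D^{U^-}=\bigoplus_\lambda\nabla(\lambda)^H
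\cong\bigoplus_\lambda\bigl(k[U]^H\cap k[U]_{\leq\lambda}\bigr)z^\lambda
\]
as algebras, where $\lambda$ runs over the dominant weights and
$z^\lambda=\prod_iz_i^{\lambda_i}$ for new variables $z_i$.

By Lemma~\ref{cone.lem} and Gordan's lemma, the monoid $\Lambda$ has finitely
many generators.
For each generator $(t,\lambda)$, choose $gz^\lambda\in R$ such that $g$ has
leading exponent $t$.
Given any nonzero $fz^\mu\in R$, we can cancel its leading term by subtracting
a scalar multiple of a product of the chosen elements.
The difference is $f'z^\mu$, where $f'$ is zero or has a smaller leading
exponent.
Since $\N^N$ is well ordered, the chosen elements generate $R$.

By a theorem of Grosshans \cite[Theorem~9]{Gr92}, a $G$-algebra is finitely
generated if and only if its invariants under a maximal unipotent subgroup are.
So $D$ is finitely generated.
The transfer principle \cite[Theorem~9.1]{GrBook} gives
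$A^H\cong(A\otimes D)^G$, and this algebra is finitely generated because $G$ is
reductive.
\end{proof}

\begin{remark}\label{zero.rem}
Suppose in Theorem~\ref{fg.thm} that $\operatorname{char}k=0$ and that $A$ has
rational singularities.
Then $A^H$ has rational singularities too.
Indeed, the initial algebra of $R$ is the normal affine monoid algebra
$k[\Lambda]$, so $R$ has rational singularities by \cite[Corollary~2.3]{CHV}.
The property passes from $R=D^{U^-}$ to $D$ by \cite[Theorem~6]{Popov}, and
from $A\otimes D$ to $(A\otimes D)^G$ by Boutot's theorem \cite{Boutot}.
\end{remark}

\section{The main result}

From here to the end of the paper, $k$ has characteristic $p>0$.
Let $v_r\in\St_r$ be the highest weight vector whose restriction to $U$ is $1$.
The first lemma is a variant of \cite[Lemma~4.8]{Has12}.

\begin{lemma}\label{iterate.lem}
Suppose that {\rm(\ref{GF.eq})} has a $(G,A^{(l)})$-linear retraction.
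If $e\geq0$ and $r\in e+l\N$, then
\[
\id\otimes F^{r-e}:\St_r\otimes A^{(r)}\longrightarrow\St_r\otimes A^{(e)}
\]
has a $(G,A^{(r)})$-linear retraction.
\end{lemma}

\begin{proof}
The map is a composite of maps
$\id\otimes F^l:\St_r\otimes A^{(j+l)}\to\St_r\otimes A^{(j)}$ with
$j+l\leq r$.
We have $\St_r\cong\St_j\otimes\St_{r-j-l}^{(j+l)}\otimes\St_l^{(j)}$.
So each of these maps is obtained by tensoring the $j$th twist of
(\ref{GF.eq}) with a $G$-module, and it has a $(G,A^{(j+l)})$-linear
retraction.
\end{proof}

\begin{lemma}\label{embed.lem}
Let $H\subset U$ be connected and normalized by $T$.
Let $M$ be a finite dimensional $H$-module, and $0\neq\epsilon\in M^H$.
For all large $r$ there is an $H$-linear map $\iota:M\to\St_r$ with
$\iota(\epsilon)=v_r$.
\end{lemma}

\begin{proof}
Let $\pi:U\to H$ be the projection given by (\ref{coord.par}), so that
$\pi(hu)=h\pi(u)$ for $h\in H$.
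Choose $\xi\in M^*$ with $\xi(\epsilon)=1$, and define $\iota:M\to k[U]$ by
\[
\iota(y)(u)=\xi(\pi(u)^{-1}y).
\]
Then $\iota(hy)(u)=\iota(y)(h^{-1}u)$, so $\iota$ is $H$-linear.
Also $\iota(\epsilon)=1$.
The $\varepsilon_i$ are bounded on the finite dimensional space $\iota(M)$.
Hence $\iota(M)\subset k[U]_{\leq(p^r-1)\rho}$ for all large $r$, and
Lemma~\ref{res.lem} identifies the latter space with $\St_r$.
\end{proof}

Since $H_r$ is normal in $TH$, the space $\St_r^{H_r}$ is a $TH$-module.
The next lemma says that $kv_r$ is a direct summand of it.

\begin{lemma}\label{theta.lem}
Let $H$ be admissible, and $r\geq1$.
There is an $H$-invariant linear form $\theta:\St_r^{H_r}\to k$ with
$\theta(v_r)=1$.
\end{lemma}

\begin{proof}
Put $q=p^r$.
Restriction of functions gives a $U_r$-linear map
\[
\St_r\longrightarrow k[U_r]=k[x_1,\ldots,x_N]/(x_1^q,\ldots,x_N^q)
\]
which sends $v_r$ to $1$.
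As $\St_r$ is a simple $G_r$-module, we have $\St_r^{U_r}=kv_r$
\cite[II.3.10]{Jantzen}.
So the kernel has no nonzero $U_r$-invariants.
Since $U_r$ is unipotent, the kernel is zero.

The decomposition $U\cong H\times\mathbb A^{N-m}$ shows that $k[U_r]^{H_r}$ is
spanned by the monomials in $x_{m+1},\ldots,x_N$ with all exponents less than
$q$.
By Lemma~\ref{res.lem}, every weight of $\St_r^{H_r}$ therefore has the form
\begin{equation}\label{weight.eq}
(q-1)\rho-\sum_{j>m}n_j\beta_j\qquad(0\leq n_j<q).
\end{equation}

Define $\theta$ by $\theta(v_r)=1$ and by letting it vanish on the other weight
spaces.
It is enough to check that $\theta$ is invariant under $u_\gamma(\mathbb G_a)$
for each $\gamma\in\Psi$.
Let $y\in\St_r^{H_r}$ have the weight (\ref{weight.eq}), and write
$u_\gamma(s)y=\sum_{n\geq0}s^ny_n$.
Here $y_0=y$, and the weight of $y_n$ exceeds that of $y$ by $n\gamma$.
The $r$th Frobenius kernel of $\mathbb G_a$ acts trivially on $\St_r^{H_r}$, so
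$y_n=0$ unless $q$ divides $n$.
Suppose that $\theta(y_n)\neq0$ for some $n>0$.
Then $n\geq q$, and $y_n$ has weight $(q-1)\rho$.
This gives $\gamma=\sum_{j>m}(n_j/n)\beta_j$ with $0\leq n_j/n<1$, contrary to
admissibility.
Hence $\theta(u_\gamma(s)y)=\theta(y)$.
\end{proof}

In the following proposition, $A^H$ is not assumed to be Noetherian.

\begin{proposition}\label{descent.prop}
Let $A$ be a $G$-$F$-pure finitely generated $G$-algebra, let $H$ be
admissible, and let $c\in A^H$.
If $cF^e$ splits on $A$ for some $e\geq0$, then $cF^r$ splits on $A^H$ for some
$r\geq1$.
\end{proposition}

\begin{proof}
Choose $\varphi\in\mathcal C_e(A)$ with $\varphi(c)=1$, and let
$W\subset\mathcal C_e(A)$ be the span of its $H$-orbit.
By (\ref{twist.par}), $W$ is a finite dimensional $H$-module.
For $h\in H$ we have $(h\varphi)(c)=h(\varphi(h^{-1}c))=1$.
So there is a nonzero $H$-invariant $\epsilon\in W^*$ such that
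$\psi(c)=\epsilon(\psi)\cdot1$ for all $\psi\in W$.
The evaluation map
\[
\eta:A\longrightarrow\Hom_k(W,A^{(e)})=W^*\otimes A^{(e)},
\qquad\eta(a)(\psi)=\psi(a),
\]
is $(H,A^{(e)})$-linear, and $\eta(c)=\epsilon\otimes1$.

Let $l$ be such that (\ref{GF.eq}) splits.
Take a positive $r\in e+l\N$ so large that Lemma~\ref{embed.lem} provides an
$H$-linear map $\iota:W^*\to\St_r$ with $\iota(\epsilon)=v_r$.
Let $\Pi$ be the retraction of Lemma~\ref{iterate.lem}.
The composite
\[
\Theta:A\xrightarrow{\ \eta\ }W^*\otimes A^{(e)}
\xrightarrow{\iota\otimes\id}\St_r\otimes A^{(e)}
\xrightarrow{\ \Pi\ }\St_r\otimes A^{(r)}
\]
is $(H,A^{(r)})$-linear, and $\Theta(c)=v_r\otimes1$.

As $H_r$ acts trivially on $A^{(r)}$, we have
$(\St_r\otimes A^{(r)})^H=(\St_r^{H_r}\otimes A^{(r)})^H$.
With $\theta$ as in Lemma~\ref{theta.lem}, we can therefore form the composite
\[
A^H\xrightarrow{\ \Theta\ }(\St_r^{H_r}\otimes A^{(r)})^H
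\xrightarrow{\theta\otimes\id}(A^{(r)})^H=(A^H)^{(r)}.
\]
It is $(A^H)^{(r)}$-linear and sends $c$ to $1$.
\end{proof}

\begin{theorem}\label{main.thm}
Suppose that $\operatorname{char}k>0$, and that the finitely generated
$G$-algebra $A$ is strongly $F$-regular and $G$-$F$-pure.
If $H$ is of type {\rm I} or {\rm II}, then $A^H$ is finitely generated and
strongly $F$-regular.
\end{theorem}

\begin{proof}
Theorem~\ref{fg.thm} gives finite generation.
The normal ring $A$ is a finite product of domains, and the connected group $G$
fixes its idempotents.
So a nonzerodivisor $c$ of $A^H$ has a nonzero component in each factor, and it
is a nonzerodivisor of $A$.
Hence $cF^e$ splits on $A$ for some $e$.
By Lemma~\ref{adm.lem} and Proposition~\ref{descent.prop}, $cF^r$ splits on
$A^H$ for some $r\geq1$.
\end{proof}

The same proof shows that $A^H$ is strongly $F$-regular for any admissible $H$
such that $A^H$ is finitely generated.
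We have not proved finite generation for all admissible subgroups.

\begin{corollary}\label{sym.cor}
Suppose that $\operatorname{char}k>0$, and that the symmetric algebra $S$ of a
finite dimensional $G$-module is good.
If $H$ is of type {\rm I} or {\rm II}, then $S^H$ is finitely generated,
strongly $F$-regular, Gorenstein and factorial.
\end{corollary}

\begin{proof}
By (\ref{St.par}), Theorem~\ref{main.thm} applies to $S$.
The group $H$ is connected and has no nontrivial characters, so the prime
factors of an invariant are invariant.
Thus $S^H$ is factorial.
It is also Cohen--Macaulay, and hence Gorenstein by Murthy's theorem
\cite{Murthy}.
\end{proof}

The use of the module $W$ also frees \cite[Theorem~4.12]{Has12} itself from the
grading and the Gorenstein hypothesis.

\begin{proposition}
Let $A$ be as in Theorem~{\rm\ref{main.thm}}, and let $c\in A^G$ be a
nonzerodivisor of $A$.
For some $r\geq1$, the map
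$\id\otimes cF^r:\St_r\otimes A^{(r)}\to\St_r\otimes A$ has a
$(G,A^{(r)})$-linear retraction.
\end{proposition}

\begin{proof}
Choose $e$ and $\varphi\in\mathcal C_e(A)$ with $\varphi(c)=1$, and let $W$ be
the span of the $G$-orbit of $\varphi$.
Evaluation at $c$ is a $G$-linear surjection $\epsilon:W\to k$.
By \cite[Lemma~4.2]{Has12}, for all large $r$ the map
$\id\otimes\epsilon:\St_r\otimes W\to\St_r$ has a $G$-linear section $\sigma$.
Take such an $r$ in $e+l\N$, with $l$ and $\Pi$ as before.
The composite
\[
\St_r\otimes A\xrightarrow{\sigma\otimes\id}\St_r\otimes W\otimes A
\xrightarrow{\id\otimes\mathrm{ev}}\St_r\otimes A^{(e)}
\xrightarrow{\ \Pi\ }\St_r\otimes A^{(r)}
\]
is $(G,A^{(r)})$-linear, and it sends $v\otimes c$ to $v\otimes1$ for every
$v\in\St_r$.
\end{proof}

\section{Applications}

\begin{corollary}\label{K.cor}
Let $K\subset G$ be a connected subgroup whose maximal connected unipotent
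subgroups are conjugate in $G$ to a subgroup of type {\rm I} or {\rm II}.
For $A$ as in Theorem~{\rm\ref{main.thm}}, the ring $A^K$ is finitely generated
and strongly $F$-regular.
\end{corollary}

\begin{proof}
Write a Borel subgroup of $K$ as $T'\ltimes H$, with $T'$ a torus and $H$
unipotent.
Then $A^K=(A^H)^{T'}$.
This is a finitely generated direct summand subring of $A^H$, and
Theorem~\ref{main.thm} applies to a conjugate of $H$.
\end{proof}

For instance, $K$ may be $G$, a Levi subgroup, or the derived subgroup of a
parabolic subgroup.

\begin{example}
Let $\pi$ be a permutation of $\{1,\ldots,n\}$.
Let $H\subset\GL_n$ consist of the upper unitriangular matrices $(h_{ij})$ with
$h_{ij}=0$ whenever $\pi(i)>\pi(j)$.
These are the subgroups of type~I.
Let $S$ be the polynomial ring in the entries of finitely many $n\times n$
matrices, column vectors and row vectors, with $\GL_n$ acting by change of
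basis.
Then $S$ is good; see the proof of \cite[Theorem~6.3]{Has12}.
So for every $\pi$ and every $p$, the ring $S^H$ has all the properties listed
in Corollary~\ref{sym.cor}.
\end{example}

The algebras in the next example come with no positive grading.

\begin{example}
Let $G$ be semisimple and simply connected, and let it act on $G^n$ by
simultaneous conjugation.
Then $k[G^n]^K$ is strongly $F$-regular for every $K$ as in
Corollary~\ref{K.cor}.
The case $K=G$ is the coordinate ring of the character variety of a free group.

Since $k[G^n]$ is regular, we only have to check that it is $G$-$F$-pure.
This is a form of the known canonical splitting of $G$ \cite[Chapter~6]{BK},
and can be seen as follows.
Put $\St=\St_1$.
For the action of $G_1$ by right translation, the $\St$-isotypic part $I$ of
$k[G]$ has a unique $G_1$-stable complement, because $\St$ is simple,
projective and injective.
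So the projection $k[G]\to I$ is $(G\times G,k[G]^{(1)})$-linear.
By the tensor identity,
$\Hom_{G_1}(\St,k[G])\cong\St^*\otimes k[G]^{(1)}$.
Hence multiplication by matrix coefficients, followed by this projection, is a
map $\St^*\otimes\St\otimes k[G]\to I$ which is bijective on
$\St^*\otimes\St\otimes k[G]^{(1)}$.

Thus $F:k[G]^{(1)}\to k[G]$ splits, equivariantly for conjugation, after
tensoring with $\St^*\otimes\St$.
As $\St$ is a direct summand of $\St\otimes\St^*\otimes\St$, it also splits
after tensoring with $\St$.
Applying this to one factor of $k[G]^{\otimes n}$ at a time proves the claim.
\end{example}

A projective variety is \emph{globally $F$-regular} if the section ring of some
ample line bundle is strongly $F$-regular.
The same then holds for all ample line bundles \cite[Theorem~3.10]{Smith}.
Section rings need not be Gorenstein, so the following application relies on
the removal of that hypothesis.
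For results on quotients of globally $F$-regular type in characteristic zero,
see Sun and Zhou \cite{SZ}.

\begin{corollary}
Let $G$ be semisimple and simply connected.
Let $X$ be a smooth, projective, globally $F$-regular $G$-variety which has a
$B$-canonical Frobenius splitting.
Let $\mathcal L$ be an ample $G$-linearized line bundle, and put
$R=\bigoplus_{n\geq0}H^0(X,\mathcal L^n)$.
For $K$ as in Corollary~{\rm\ref{K.cor}}, the ring $R^K$ is finitely generated
and strongly $F$-regular.
In particular, the quotient $\Proj R^K$ is globally $F$-regular if it is not
empty.
\end{corollary}

\begin{proof}
By \cite[Lemma~2.3]{vdK}, the existence of a canonical splitting is equivalent
to that of a $G$-linear map
\[
\St_1\otimes\St_1\longrightarrow
\Hom(F_*\mathcal O_X,\mathcal O_{X^{(1)}})
\]
whose composite with evaluation at $1$ is nonzero.
Since $\St_1$ is self-dual, we obtain an equivariant map
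$\Phi:\St_1\otimes F_*\mathcal O_X\to\St_1\otimes\mathcal O_{X^{(1)}}$.
Its restriction to $\St_1\otimes\mathcal O_{X^{(1)}}$ is given by a nonzero
endomorphism of the simple module $\St_1$.
After rescaling, $\Phi$ is therefore a retraction.

Twisting $\Phi$ by $(\mathcal L^{(1)})^n$ and taking sections gives maps
$\St_1\otimes R_{pn}\to\St_1\otimes R_n^{(1)}$.
Extended by zero in the degrees prime to $p$, they form a $(G,R^{(1)})$-linear
retraction of $\id\otimes F$.
So $R$ is $G$-$F$-pure, and Corollary~\ref{K.cor} applies.
Finally, a suitable Veronese subring of the normal ring $R^K$ is a section ring
of $\Proj R^K$, and it is a direct summand of $R^K$.
\end{proof}

\section{Insufficiency of good filtrations}

\para
Let $G=\SL_2$, and let $E$ be its standard module.
Take a basis $x,y$ of weights $1,-1$, on which $U$ acts by $x\mapsto x$,
$y\mapsto y+sx$.
Then $\Sym^dE\cong\Sym^dE^*\cong\nabla(d)$.
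Tensor products of good modules are good \cite{Mathieu}.
So
\[
S(n)=\Sym(E^{\oplus n})=k[x_1,y_1,\ldots,x_n,y_n]
\]
is good.
For $a\geq b$, a comparison of characters shows that a good filtration of
$\nabla(a)\otimes\nabla(b)$ has the factors
$\nabla(a+b),\nabla(a+b-2),\ldots,\nabla(a-b)$.
Consequently,
\begin{equation}\label{CG.eq}
\text{all weights of }(\nabla(a)\otimes\nabla(b))^U\text{ are at least }a-b.
\end{equation}

For a power $q$ of $p$, let $\tau_q:\Sym^{2q-2}E\to k$ take the coefficient of
$(xy)^{q-1}$.
This form is $G$-invariant, since it is the projection onto the one-dimensional
top degree part of the $G$-algebra $k[x,y]/(x^q,y^q)$.

For $a+b=n$, put
\[
f_{a,b}=\sum_{I\subset\{1,\ldots,n\},\ |I|=a}\
\prod_{i\in I}x_i\prod_{i\notin I}y_i\ \in S(n).
\]
The next lemma is a special case of a theorem of Conca, De~Stefani,
N\'u\~nez-Betancourt and Smirnov on polynomials with square-free support
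\cite{CDNS}, which answers a question in \cite{BMW}.
This case has a short direct proof.

\begin{lemma}\label{hyp.lem}
If $a,b\geq1$, or if $(a,b)=(1,0)$, then $S(a+b)/(f_{a,b})$ is a strongly
$F$-regular domain.
\end{lemma}

\begin{proof}
We use the criterion of Fedder and Glassbrenner \cite{Fedder}, \cite{Glass}.
For homogeneous polynomials $g$ and $h$, with $h$ nonconstant, and for $q=p^r$,
the map $gF^r$ splits on the hypersurface ring of $h$ if and only if
$gh^{q-1}\notin\fm^{[q]}$.
Here $\fm^{[q]}$ is generated by the $q$th powers of the variables.

We induct on $n=a+b$, the case $f_{1,0}=x_1$ being clear.
Let $a,b\geq1$.
Exchanging $x$ and $y$ if necessary, we may suppose that $a\leq b$.
Write $f=f_{a,b}=x_ng+y_nh$ with $g=f_{a-1,b}$ and $h=f_{a,b-1}$.
By induction, $S(n-1)/(h)$ is a strongly $F$-regular domain.
The polynomials $g$ and $h$ have the same degree and are not proportional, so
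$g\notin(h)$.
Thus $g$ and $h$ are coprime, and $f$ is irreducible.

Moreover, $gh^{q-1}\notin\fm^{[q]}$ for some $q=p^r>1$.
Since $gf^{q-1}\equiv y_n^{q-1}gh^{q-1}$ modulo $x_n$, we have
$gf^{q-1}\notin\fm^{[q]}$.
So $gF^r$ splits on $S(n)/(f)$.
This ring becomes regular when $g$ is inverted, and (\ref{F.par}) completes the
proof.
\end{proof}

\para
From now on we put
\[
n=2p^2-2,\qquad S=S(n),\qquad f=f_{p^2-1,\,p^2-1},\qquad C=S^U.
\]
Let $\xi,\zeta$ be the basis of $E^*$ dual to $x,y$.
Then $f$ is the coefficient of $(\xi\zeta)^{p^2-1}$ in the invariant
$\prod_i(\xi x_i+\zeta y_i)\in\Sym^nE^*\otimes S$.
Taking this coefficient is $G$-linear, just as $\tau_{p^2}$ is.
Hence $f\in S^G$.

We grade $S$ by $\Z^n$, giving $x_i$ and $y_i$ the $i$th unit vector as degree.
The ring $C$ is graded both by this degree and by the weight for $T$.

\begin{lemma}\label{coef.lem}
For every $g\in C$, the monomial
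$\mu=x_n^{2p-2}\prod_{i<n}(x_iy_i)^{p-1}$ has coefficient zero in $fg$.
\end{lemma}

\begin{proof}
Only the component of $g$ of degree $(2p-3,\ldots,2p-3)$ and weight $2p-2$
contributes.
So we may suppose that $g$ is a $U$-invariant of weight $2p-2$ in
$(\Sym^{2p-3}E)^{\otimes n}$.
The coefficient in question is that of $x^{2p-2}$ in
\[
P=(\tau_p^{\otimes(n-1)}\otimes\id)(fg)\in\Sym^{2p-2}E.
\]

Define the $G$-linear map $\kappa:\Sym^{2p-3}E\to E^*$ by
$\kappa(h)(v)=\tau_p(vh)$, and put
\[
\tilde g=(\kappa^{\otimes(n-1)}\otimes\id)(g)
\in(E^*)^{\otimes(n-1)}\otimes\Sym^{2p-3}E.
\]
Write $f=f'x_n+f''y_n$ with $f',f''\in E^{\otimes(n-1)}$.
Then $P=x\langle f',\tilde g\rangle+y\langle f'',\tilde g\rangle$, where the
brackets denote contraction of the first $n-1$ factors.
The tensors $f'$ and $f''$ are fixed by all permutations of the factors.
So $P$ depends linearly on the image $\bar g$ of $\tilde g$ in the quotient
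\[
\Sym^{n-1}E^*\otimes\Sym^{2p-3}E\cong\nabla(2p^2-3)\otimes\nabla(2p-3).
\]
Now $\bar g$ is $U$-invariant of weight $2p-2$, and $2p-2<2p^2-2p$.
By (\ref{CG.eq}) we have $\bar g=0$, and hence $P=0$.
\end{proof}

\begin{lemma}\label{notpure.lem}
The ring $C/fC$ is not $F$-pure.
\end{lemma}

\begin{proof}
By Corollary~\ref{sym.cor}, $C$ is Gorenstein and factorial.
So the rank one reflexive $C$-module $\mathcal C_1(C)$ is free.
Let $\sigma$ be a generator.
As $C^\times=k^\times$, the line $k\sigma$ is stable under
$\mathbb G_m^n\rtimes\mathfrak S_n$, where $\mathfrak S_n$ permutes the indices.
Grade $C^{(1)}$ by $p$ times the degrees of $C$.
Then $\sigma$ is homogeneous, and it lowers degrees by $(d,\ldots,d)$ for some
integer $d$.

To compute $\sigma$, put $w_i=y_i-x_iy_n/x_n$ for $i<n$.
We have
\[
C'=C[1/x_n]=k[x_n^{\pm1},\,x_1,w_1,\ldots,x_{n-1},w_{n-1}],
\]
because $S[1/x_n]$ is the polynomial ring over the right hand side in
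$y_n/x_n$, which $U$ translates.
The monomials with all exponents in $[0,p-1]$ form a basis of $C'$ over
$C'^{(1)}$.
Let $\sigma_0$ take the coefficient of $\prod_{i<n}(x_iw_i)^{p-1}$ in this
basis.
Since $x_n$ is a unit, $\sigma_0$ generates $\mathcal C_1(C')$.
So $\sigma$ and $\sigma_0$ differ by a unit of $C'$, and after rescaling we have
$\sigma(h)=\sigma_0(x_n^{-j}h)$ for some $j\in\Z$.
This map lowers degrees by $(2p-2,\ldots,2p-2,j)$.
Therefore $j=d=2p-2$.

It follows that, for $h\in C$, the constant term of $\sigma(h)$ is nonzero
exactly when $x_n^{2p-2}\prod_{i<n}(x_iw_i)^{p-1}$ occurs in $h\in C'$.
Setting $y_n=0$ turns $w_i$ into $y_i$, so this happens exactly when $\mu$
occurs in $h\in S$.
By Lemma~\ref{coef.lem},
\begin{equation}\label{const.eq}
\sigma(h)\text{ has constant term zero for all }h\in fC.
\end{equation}

Suppose that $C/fC$ is $F$-pure.
Then there is a $C^{(1)}$-linear map $C\to C^{(1)}/f^{(1)}C^{(1)}$ which kills
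$fC$ and sends $1$ to $1$; here $f^{(1)}$ is $f$ regarded as an element of
$C^{(1)}$.
As $C$ is a maximal Cohen--Macaulay module over the Gorenstein ring $C^{(1)}$,
we have $\Ext^1_{C^{(1)}}(C,C^{(1)})=0$.
So the map lifts to an element $\sigma(h\,\cdot)$ of $\mathcal C_1(C)$, with
$h\in C$.
The map $\sigma(hf\,\cdot)$ takes its values in $f^{(1)}C^{(1)}$.
It is therefore equal to $f^{(1)}\sigma(h'\,\cdot)=\sigma(f^ph'\,\cdot)$ for
some $h'\in C$.
Thus $h=f^{p-1}h'\in fC$.
But $\sigma(h)\equiv1$ modulo $f^{(1)}$, which contradicts (\ref{const.eq}).
\end{proof}

\begin{theorem}\label{counter.thm}
Let $G=\SL_2$, in any positive characteristic.
There is a standard graded hypersurface ring $A$, with a degree preserving
action of $G$, such that $A$ is good and strongly $F$-regular while neither
$A^G$ nor $A^U$ is $F$-pure.
\end{theorem}

\begin{proof}
Take $A=S(n+1)/(f)=(S/fS)\otimes\Sym E$.
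It is a polynomial ring over $S/fS$, so it is strongly $F$-regular by
Lemma~\ref{hyp.lem}.
It is the cokernel of an injection between good modules, so it is good
\cite[II.4.17]{Jantzen}.

Since $\Sym E\cong k[G]^U$, the transfer principle gives $A^G\cong(S/fS)^U$.
Taking $U$-invariants preserves a short exact sequence whose first term is good
\cite[II.2.13, II.4.13]{Jantzen}.
Hence $A^G\cong C/fC$, which is not $F$-pure by Lemma~\ref{notpure.lem}.
As $A^G=(A^U)^T$ is a direct summand subring of $A^U$, the ring $A^U$ is not
$F$-pure either.
\end{proof}

\end{document}
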